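\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\no}{\mathord{-}}
\begin{document}
\title{Near-Deterministic Total Teleportation of an Entangled State with a Fixed Number of Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an unknown $N$-photon entangled state of the Greenberger-Horne-Zeilinger type, with any $N\ge2$, can be teleported with unit fidelity and with a success probability as close to 100\% as desired, while the sender uses only three auxiliary photons. The scheme needs an entangled channel state, passive linear optics, on-off detectors and feed-forward. The failure probability is lowered by adding beams and detection rounds, with no increase in the number of photons. The same method gives a near-deterministic Bell measurement on two such states with seven auxiliary photons. A failure probability of exactly zero is impossible for any finite scheme of this kind.

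\vspace{0.25cm} PACS number(s): 03.67.Hk, 03.67.Bg, 42.50.Ex
\end{abstract}
\maketitle

Quantum teleportation\cite{Bennett,Bouwmeester} is the basic means of moving quantum information between the nodes of a network and between the parts of an optical quantum computer. With photons, its efficiency is limited by the Bell measurement. Linear optics cannot perform this measurement perfectly\cite{Lutkenhaus}, and without auxiliary photons it succeeds at most half of the time\cite{Calsamiglia}. Success probabilities near one are usually bought with more photons, either in an auxiliary state\cite{KLM,Grice,Ewert} or in the state that carries the information\cite{LPRJ}. Since every added photon must be entangled with the others and must survive until it is detected, it is important to know whether this price is unavoidable.

In this paper we show that it is avoidable for the entangled states
\begin{equation}
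|\psi\rangle=\sum_{z=1,2}\alpha_z\,a_z^\dagger b_z^\dagger\cdots p_z^\dagger|0\rangle ,
\qquad |\alpha_1|^2+|\alpha_2|^2=1 ,
\label{input}
\end{equation}
where $\alpha_1$ and $\alpha_2$ are unknown and each of the $N$ photons $a,b,\ldots,p$ has two beams available to it. H.-W. Lee\cite{Lee} proposed a total teleportation of these states, in which all $N$ photons are measured by Alice and the whole state reappears at Bob's station. His scheme uses an $(N+1)$-photon channel and succeeds with probability 50\%. Our result is the following.

\emph{For every $N\ge2$ and every $0<\epsilon<1$, the state (\ref{input}) can be teleported exactly, with a heralded success probability of at least $1-\epsilon$, by passive linear optics, on-off detectors, feed-forward and one classical message from Alice to Bob. The channel state has $N+4$ photons, three of them at Alice's station, whatever the value of $\epsilon$.}

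We demonstrate the method first for $N=2$, which is the hardest case. Alice's three photons serve as decoys. They produce clicks that she cannot tell from those of the input photons, in such a way that her list of clicks says almost nothing about $z$. A photon held by Bob stores which clicks were decoys, and this information, together with the list, determines $z$. The amplitudes $\alpha_z$ are thereby transferred to Bob's photon. The search for suitable decoy probabilities is a classical problem. We solve it first and then construct the optical setup.

Consider, then, two classical particles in the beams $a_z$ and $b_z$, with $z$ unknown, and a supply of three decoys. In each \emph{round} Alice taps the four beams $a_1,a_2,b_1,b_2$, sending a particle to one of the detectors $D,D',D''$ with probabilities of her choice. In addition, one decoy may be fired at one of the detectors. The \emph{record} is the list of detection results so far. A \emph{history} is a record in which each click is marked as coming from a decoy or from an input particle. The taps may depend only on the record. The probability of firing a decoy may depend on the history, but not on $z$. We impose one more rule:
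\begin{equation}
\text{in no round does a detector receive light from both $a_z$ and $b_z$ with the same $z$.}
\label{rule}
\end{equation}
The history and the value of $z$ then determine which input particles are still in their beams.

We group the histories that belong to a given record into \emph{rows}. The symbol $(x|y)_{u,v}$ denotes a row in which the surviving input particles are $x$ if $z=1$ and $y$ if $z=2$, and whose total weight is $u$ if $z=1$ and $v$ if $z=2$. Such a row is called \emph{shared}. An entry $0$ means that no input particle survives. A dash means that the histories of the row are impossible for that value of $z$, and its zero weight is then omitted. For example, $(\no|0)_2$ consists of histories that occur only for $z=2$, with weight 2, and in which both input particles have been detected. The list of all rows is called a \emph{position}. It is \emph{balanced} if its total weight is the same for both values of $z$. All the weights of a position may be rescaled by a common factor.

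The procedure is built from two kinds of steps.

A \emph{split} is a single round in which, for every row and every $z$ possible in it, at most one particle (input or decoy) has a nonzero probability of being sent to a detector. The outcome is one click or none, and the weight of each history is multiplied by the probability of the corresponding event.

A \emph{race} is specified by a rate from each beam to each detector and by a decoy rate from each row to each detector. For every row and every $z$ possible in it, the rates of the surviving particles and the decoy rates must add up to one. Ideally, a race ends with exactly one click, and the weight of a history is multiplied by the rate of the particle that caused it. We use these ideal weights for now and account later for the error of a real race.

In both kinds of steps the total weight is conserved for each $z$ when all outcomes are summed. We want a sequence of steps whose final positions are all balanced and contain only the rows $(0|\no)$ and $(\no|0)$. Such a sequence starts from $P_0$ and passes through the positions
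\begin{equation}
\begin{aligned}
P_0&=(ab|ab)_{3,3},\\
P_1&=(ab|ab)_{1,1}+(a|a)_{2,2},\\
P_2&=(ab|ab)_{2,2}+(a|a)_{7,7}+(a|b)_{3,1}+(\no|0)_{2},\\
P_3&=(a|a)_{70,70}+(b|\no)_{4}+(0|\no)_{20}+(\no|0)_{24},\\
P_4&=(ab|ab)_{10,10}+(a|b)_{25,11}+(\no|0)_{14},\\
P_5&=(ab|ab)_{6,6}+(a|b)_{9,3}+(\no|a)_{4}+(\no|0)_{2},\\
P_6&=(ab|\no)_{6}+(a|b)_{15,11}+(\no|0)_{10},\\
P_7&=(ab|\no)_{2}+(a|b)_{3,3}+(\no|0)_{2},
\end{aligned}
\label{P}
\end{equation}
until it arrives at one of
\begin{equation}
\begin{aligned}
F_1&=(a|a)_{23,23}+(0|\no)_{24}+(\no|0)_{24},\\
F_2&=(b|b)_{4,10}+(0|\no)_{10}+(\no|0)_{4},\\
F_3&=(b|b)_{4,6}+(0|\no)_{6}+(\no|0)_{4},\\
F_4&=(a|b)_{165,121}+(b|\no)_{36}+(0|\no)_{90}+(\no|0)_{170},\\
F_5&=(a|b)_{9,9}+(b|\no)_{4}+(0|\no)_{6}+(\no|0)_{10},\\
F_6&=(a|\no)_{6}+(\no|0)_{6}.
\end{aligned}
\label{F}
\end{equation}
The steps are given in Table~\ref{steps}. All these positions are balanced, and all the steps obey the rule (\ref{rule}).

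\begin{table}[t]
\caption{The steps of Alice's measurement. The numbers are rates for a race and probabilities for a split; those not listed are zero. A numerical factor in front of a position multiplies all its weights. The position $\widetilde P_2$ is $P_2$ with $z=1$ and $z=2$ interchanged, and from it Alice continues with this interchange made in all later steps.}
\label{steps}
\begin{ruledtabular}
\begin{tabular}{llllll}
From & Step & Click & Beams tapped & Decoys, by row & Result\\
\hline
$P_0$ & race & $D$ & $b_1,b_2$: 2/3 & $(ab|ab)$: 1/3 & $P_1$\\
\hline
$8P_1$ & race & $D$ & $a_2$: 1/8;\ \ $b_1$: 3/8 & $(ab|ab)$: 1/4;\ \ $(a|a)$: 7/16 & $P_2$\\
 & & $D'$ & $a_1$: 1/8;\ \ $b_2$: 3/8 & $(ab|ab)$: 1/4;\ \ $(a|a)$: 7/16 & $\widetilde P_2$\\
\hline
$12P_2$ & race & $D$ & $a_1$: 1/6 & $(a|a)$: 5/6;\ \ $(\no|0)$: 1 & $P_3$\\
 & & $D'$ & $a_2,b_1$: 1/6 & $(ab|ab)$: 5/12;\ \ $(a|b)$: 7/12 & $P_4$\\
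 & & $D''$ & $b_2$: 1/6 & $(ab|ab)$: 1/4;\ \ $(a|b)$: 1/4 & $P_5$\\
\hline
$P_3$ & race & $D$ & $a_1$: 12/35 & $(a|a)$: 23/70;\ \ $(\no|0)$: 1 & $F_1$\\
 & & $D'$ & $a_2$: 12/35;\ \ $b_1$: 1 & $(a|a)$: 23/70;\ \ $(0|\no)$: 1 & $F_1$\\
\hline
$P_4$ & split & $D$ & $a_1$: 2/5;\ \ $a_2$: 1 & $(\no|0)$: 2/7 & $F_2$\\
 & & none & & & $P_6$\\
\hline
$P_5$ & split & $D$ & $a_1$: 2/3;\ \ $a_2$: 1 & & $F_3$\\
 & & none & & & $P_7$\\
\hline
$17P_6$ & race & $D$ & $a_1$: 6/17 & $(a|b)$: 11/17;\ \ $(\no|0)$: 1 & $F_4$\\
 & & $D'$ & $b_1$: 11/17;\ \ $b_2$: 6/17 & & $11F_6$\\
\hline
$5P_7$ & race & $D$ & $a_1$: 2/5 & $(a|b)$: 3/5;\ \ $(\no|0)$: 1 & $F_5$\\
 & & $D'$ & $b_1$: 3/5;\ \ $b_2$: 2/5 & & $F_6$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Each line of the table is checked by multiplication. As an example, take the click at $D'$ from
\[
12P_2=(ab|ab)_{24,24}+(a|a)_{84,84}+(a|b)_{36,12}+(\no|0)_{24}.
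\]
This detector receives $a_2$ and $b_1$ at the rate $1/6$. An input click in the first row removes $b$ if $z=1$ and $a$ if $z=2$, which gives $(a|b)_{4,4}$. In the second row an input click is possible only for $z=2$, which gives $(\no|0)_{14}$. In the third row neither $a_1$ nor $b_2$ reaches $D'$. The decoys contribute $(ab|ab)_{10,10}+(a|b)_{21,7}$, and the sum is $P_4$. A shared row $(0|0)$ never arises, because no detector receives both $x_1$ and $y_2$ when a one-particle shared row $(x|y)$ is present.

One more split finishes each of the positions (\ref{F}). Let $(x|y)_{u,v}$ be its shared row, with $u=v=0$ for $F_6$, and let $f_z$ be the total weight of the other rows for the value $z$. Balance means that $u+f_1=v+f_2$. For $F_1,\ldots,F_6$ we have
\begin{equation}
(f_1,v)=(24,23),\ (10,10),\ (6,6),\ (126,121),\ (10,9),\ (6,0).
\end{equation}
Thus $f_1\ge v$, and hence $f_2\ge u$. If there is a shared row, Alice sends the whole beam $x_1$ to $D$ and the whole beam $y_2$ to $D'$. Each unshared row with $z=1$ produces one click, at $D'$ with probability $v/f_1$ and otherwise at $D''$. It uses its surviving input particle if it has one, which is never in the beam $x_1$, and a decoy if it has none. Each unshared row with $z=2$ fires a decoy, at $D$ with probability $u/f_2$ and otherwise at $D''$. The three outcomes are
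\begin{equation}
D:\ (0|\no)_u+(\no|0)_u,\qquad
D':\ (0|\no)_v+(\no|0)_v,\qquad
D'':\ (0|\no)_{f_1-v}+(\no|0)_{f_2-u},
\label{final}
\end{equation}
and they have the desired form.

Every path from $P_0$ to one of the positions (\ref{final}) contains at most four races, at most two splits and exactly five clicks. Two of the clicks come from the input, so every complete history uses exactly three decoys. Since the final positions are balanced, the ideal probability $w(\pi)$ of a path $\pi$ is the same for $z=1$ and $z=2$, and $\sum_\pi w(\pi)=1$.

We now replace each ideal race by at most $T$ rounds, in which all tap and decoy probabilities are a small number $\delta$ times the rates. The race stops at the first click. The run is abandoned if two particles are detected in one round, or if the $T$ rounds pass without a click. In any round, the particles that can be detected do so independently, with probabilities that add up to $\delta$. The probability of no click is therefore at least $1-\delta$. The probability that a given particle with rate $\gamma$ to a given detector arrives there, and that no other is detected, is at least $\delta\gamma(1-\delta)$. So the race ends with this event in its $t$-th round with probability at least $\delta(1-\delta)^t\gamma$. Histories of zero ideal weight remain impossible.

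A complete record $r$ consists of a path $\pi$ and the durations $t_j$ of its races. Multiplying the bounds and summing over histories, we find that its probability obeys
\begin{equation}
\Pr(r|z)\ge w(\pi)\prod_j\delta(1-\delta)^{t_j},\qquad z=1,2 .
\end{equation}
The right side does not depend on $z$. We choose $\delta=\epsilon/8$ and $T=\lceil\delta^{-1}\ln\delta^{-1}\rceil$, so that $(1-\delta)^T\le\delta$ and $\sum_{t=1}^T\delta(1-\delta)^t\ge(1-\delta)^2$. With at most four races on each path, this gives
\begin{equation}
\sum_r\min_z\Pr(r|z)\ge(1-\delta)^8\ge1-\epsilon .
\label{overlap}
\end{equation}

The random choices of the decoys can all be made in advance. Draw independent uniform numbers in $[0,1]$, one for each of the four races and one for each of the two splits. During a step the row does not change until the step ends. For each row, the number drawn for that step therefore decides, through a fixed division of $[0,1]$ into intervals, whether a decoy is due, in which round and at which detector. In a race with total decoy rate $f$, of which $f_D$ is to $D$, the interval for round $t$ and detector $D$ has length $(1-\delta f)^{t-1}\delta f_D$. The endpoints of the intervals for all rows and positions cut $[0,1]$ into $O(T)$ cells for a race and $O(1)$ cells for a split. Let $\lambda$ be the list of the six cells drawn and $q_\lambda$ its probability. It takes $L=O(T^4)$ values.

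The essential point is that \emph{$\lambda$ and the record determine the history}. Proceeding round by round, the history so far and $\lambda$ tell us whether a decoy is fired. A fired decoy is certain to be detected. In a run that is not abandoned, a click is thus a decoy exactly when one was prescribed for that round.

We turn to the optical setup. The source station prepares the channel state
\begin{equation}
|\Phi\rangle=\sum_{\lambda}\sqrt{q_\lambda}\;A_{1\lambda}^\dagger A_{2\lambda}^\dagger A_{3\lambda}^\dagger\;
\frac{1}{\sqrt2}\sum_{y=1,2}M_{\lambda y}^\dagger\,B_y^\dagger C_y^\dagger|0\rangle .
\label{channel}
\end{equation}
The $3L$ beams $A_{j\lambda}$, which hold the three decoy photons, go to Alice. The photon $M$ and the output photons $B$ and $C$ go to Bob. Alice then has $K=3L+4$ beams, which we number by $\mu$, with creation operators $e_\mu^\dagger$. Each of her three detectors is a $K$-port Fourier interferometer followed by $K$ photodetectors, and the light tapped from beam $\mu$ enters port $\mu$. A round with tap probabilities $t_{\mu X}$, where $X=D,D',D''$, is the passive transformation
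\begin{equation}
e_\mu^\dagger\ \to\ \Big(1-\sum_X t_{\mu X}\Big)^{1/2}e_\mu^\dagger
+\sum_X\Big(\frac{t_{\mu X}}{K}\Big)^{1/2}\sum_{\kappa=1}^{K}e^{2\pi i\mu\kappa/K}\,d_{X\kappa}^\dagger ,
\label{round}
\end{equation}
followed by detection of the modes $d_{X\kappa}$. The images of different beams are orthonormal, as they must be.

For the four input beams, Alice uses the tap probabilities found above. For the decoy beams, she calculates for every $\lambda$ the history implied by $\lambda$ and by her record so far. If that history contains $j-1$ decoys and $\lambda$ now prescribes a decoy at $X$, she sends the whole beam $A_{j\lambda}$ to $X$. All other decoy beams are left alone, including those whose $\lambda$ is incompatible with the record. These settings depend only on the record; Alice never measures $\lambda$. She accepts the run if it follows a path to its end, with five single clicks. She then sends Bob the record $r$ and the list $\boldsymbol\kappa$ of the five photodetectors that fired.

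Once $r$ is fixed, Alice's settings form a fixed linear network. The component $(z,\lambda)$ of the initial state puts five photons into it, one in each of $a_z$, $b_z$, $A_{1\lambda}$, $A_{2\lambda}$ and $A_{3\lambda}$. The amplitude $g_z(\lambda)$ for the result $(r,\boldsymbol\kappa)$ is a sum, over the assignments of these photons to the five clicks, of products of single-photon amplitudes. At most one term is nonzero. Indeed, each decoy photon can reach a detector in only one round, and by the rule (\ref{rule}) each of the two remaining clicks is accessible to at most one of $a_z$ and $b_z$. By Eq.~(\ref{round}), the squared modulus of this term is the product of the classical probabilities, times $1/K$ for each click:
\begin{equation}
|g_z(\lambda)|^2=K^{-5}\Pr(r|z,\lambda).
\label{amp}
\end{equation}
Bob's unnormalized state after Alice's measurement is
\begin{equation}
\sum_z\alpha_z|m_z\rangle\otimes\frac1{\sqrt2}\sum_y|y\rangle|\bar y\rangle,
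\qquad |m_z\rangle=\sum_\lambda\sqrt{q_\lambda}\,g_z(\lambda)|\lambda\rangle ,
\label{bob}
\end{equation}
where $|\lambda\rangle|y\rangle=M_{\lambda y}^\dagger|0\rangle$ and $|\bar y\rangle=B_y^\dagger C_y^\dagger|0\rangle$. Now $r$ and $\lambda$ determine the history, and no row of Eq.~(\ref{final}) is shared. For each $\lambda$, at least one of $g_1(\lambda)$ and $g_2(\lambda)$ must therefore vanish. Together with Eq.~(\ref{amp}), this gives
\begin{equation}
\langle m_1|m_2\rangle=0,\qquad \langle m_z|m_z\rangle=K^{-5}\Pr(r|z).
\label{gram}
\end{equation}

Bob can calculate $|m_1\rangle$ and $|m_2\rangle$ from Alice's message. Let $n$ be the smaller of their norms; the run is counted as a failure if $n=0$. The four vectors $|m_z\rangle|y\rangle$ are orthogonal states of a single photon, so an interferometer\cite{Reck} can send them to four separate beams $(z,y)$. Bob attenuates the two beams that belong to the longer vector $|m_z\rangle$, which leaves the component
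\begin{equation}
\frac{n}{\sqrt2}\sum_{z,y}\alpha_z|z,y\rangle|\bar y\rangle .
\end{equation}
He combines the beam $(1,1)$ with $(2,2)$, and $(1,2)$ with $(2,1)$, at 50/50 beam splitters and detects the photon $M$. A click at one of the four outputs heralds success and leaves the output photons in one of the states
\begin{equation}
\frac n2\big(\alpha_1|\bar1\rangle\pm\alpha_2|\bar2\rangle\big),\qquad
\frac n2\big(\alpha_1|\bar2\rangle\pm\alpha_2|\bar1\rangle\big).
\end{equation}
A phase shift and, in the second case, an exchange of the two beams of each photon restore the input state exactly. The four clicks have total probability $n^2$. Summing over the $K^5$ values of $\boldsymbol\kappa$ and over $r$, and using Eqs.~(\ref{gram}) and (\ref{overlap}), we obtain
\begin{equation}
P_{\rm success}=\sum_r\min_z\Pr(r|z)\ge1-\epsilon ,
\end{equation}
independently of $\alpha_1$ and $\alpha_2$. Every successful outcome acts on the input as a multiple of the identity, so any entanglement of the input with other systems is teleported as well. This proves the result for $N=2$.

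The case $N>2$ needs no further decoys. Alice first combines the two beams of each of the photons $c,\ldots,p$ at a 50/50 beam splitter and detects that photon, as in Ref.~\cite{Lee}. This leaves $(\alpha_1a_1^\dagger b_1^\dagger\pm\alpha_2a_2^\dagger b_2^\dagger)|0\rangle$ with a known sign, which she corrects with a phase shifter. In Eq.~(\ref{channel}) the product $B_y^\dagger C_y^\dagger$ is replaced by a product of $N$ output photons, and the rest is unchanged. The channel then has $N+4$ photons, as stated.

The scheme also performs joint operations on two qubits, each encoded as in Eq.~(\ref{input}). We use two sets of three decoys, with labels $\lambda$ and $\lambda'$, and a single photon $M$ that carries both labels. After the two measurements, the four logical basis states are represented by the orthogonal states $|m_z\rangle|m'_{z'}\rangle$ of this one photon. Equalizing their norms succeeds with total probability at least $(1-\epsilon)^2$, and any two-qubit measurement is then made with a four-port interferometer. No output photons are needed for this, so a logical Bell measurement takes seven auxiliary photons. For a two-qubit gate, $M$ also carries two indices $y,y'$, entangled with two sets of output photons. The gate is applied to the indices $z,z'$ by an interferometer, and Bob's last step is carried out for both pairs of indices.

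One may ask whether $\epsilon$ can be made exactly zero. It cannot, for any scheme in which Alice has a bounded number of photons and uses finitely many modes and rounds of passive optics and photon counting, whatever Bob does with her message. The argument is the one used for state discrimination in Refs.~\cite{Lutkenhaus,Carollo}. We may suppose that Alice counts one mode at a time and eventually counts all her modes. If the teleportation is certain and exact, the probability of every sequence of counts must be independent of $\psi$.

Suppose that at some stage the state is $E\psi\otimes\chi$, where $E\ne0$ maps the qubit linearly to states with a definite number of photons in a subspace $S$ of Alice's modes, and $\chi\neq0$ is independent of $\psi$ and has no photons in $S$. This holds initially. Write the annihilation operator of the next counted mode as $\hat u+\hat v$, with $\hat u$ acting in $S$ and $\hat v$ in its orthogonal complement. Let $i$ and $k$ be the largest integers for which $\hat u^iE\ne0$ and $\hat v^k\chi\ne0$. Then $i+k$ is the largest possible count, and it leaves a state proportional to $\hat u^iE\psi\otimes\hat v^k\chi$. This has the same form, with $S$ replaced by its part orthogonal to the mode of $\hat u$. When all modes have been counted in this way, no photon is left in $S$, and $E$ is a nonzero linear functional on a two-dimensional space. The probability of this sequence thus vanishes for one input but not for all, which is a contradiction. The success probability of our scheme therefore approaches a supremum, namely one, that no finite scheme attains.

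The closest earlier result is that of S.-W. Lee, Park, Ralph and Jeong\cite{LPRJ}. With $N$ channel photons at Alice's station and $N$ ordinary Bell measurements, they teleport the state (\ref{input}) with probability $1-2^{-N}$, or 75\% for $N=2$. A logical Bell measurement for $N=2$ has recently been demonstrated with a success probability of about 71\%\cite{Kumar}. The value $1-2^{-N}$ is an upper bound for a logical Bell measurement by a fixed network without additional photons, with detectors that resolve up to two photons\cite{LRJ}. Rei{\ss} and van Loock\cite{Reiss} showed that the bound also holds with feed-forward, for schemes composed of single-qubit Clifford gates, Pauli measurements and pairwise Bell measurements of efficiency 1/2. Our scheme is outside both classes, because it adds photons and each of its clicks can come from several photons at different rates. The pairwise measurements can themselves be improved by the methods of Knill, Laflamme and Milburn\cite{KLM} or of Grice\cite{Grice}, but the number of photons then diverges as $\epsilon\to0$. Complete Bell measurements with few photons are known when the input photons already share additional entanglement with their partners\cite{Kwiat,Laha}. Here the input is independent of the channel.

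Several ingredients are taken from earlier work. Hiding the origin of a photon with a Fourier interferometer and an entangled auxiliary state is the idea of Ref.~\cite{KLM}. Repeated weak taps with feed-forward were used for binary measurements in Ref.~\cite{Takeoka}, and for generating entangled states, under the name of bleeding, in Ref.~\cite{Bartolucci}. Bob's last step is the single-photon Bell measurement of Popescu\cite{Popescu}. What we add is the use of decoys that respond to the history, and the sequence of steps in Table~\ref{steps}, which ends after a fixed number of clicks. That sequence relies on having two input photons. It does not apply to $N=1$, and we have not shown that three decoys are the minimum.

We close with the experimental requirements. Unlike the scheme of Ref.~\cite{Lee}, ours does not rely on counting photons at a detector. Only five photons enter Alice's adaptive network and five clicks are required, so a run in which two photons hit the same photodetector, or one is missed, is never accepted. In the absence of dark counts, on-off detectors of equal efficiency $\eta$ thus multiply the success probability by $\eta^{N+4}$ and leave the fidelity equal to one. The difficulties lie elsewhere. We have taken the channel state (\ref{channel}) as given, as is usual in teleportation, and it is entangled over $O(T^4)$ beams, where $T=O(\epsilon^{-1}\ln\epsilon^{-1})$. The photons must also be stored without loss, and switched, through as many as $4T+2$ rounds. The scheme is therefore a statement of principle: for the entangled states (\ref{input}) with $N\ge2$, a fixed small number of photons places no limit below one on the efficiency of linear-optical teleportation.

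\begin{thebibliography}{99}
\bibitem{Bennett} C. H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres, and W. K. Wootters, Phys. Rev. Lett. {\bf 70}, 1895 (1993).
\bibitem{Bouwmeester} D. Bouwmeester {\it et al.}, Nature {\bf 390}, 575 (1997).
\bibitem{Lutkenhaus} N. L\"utkenhaus, J. Calsamiglia, and K.-A. Suominen, Phys. Rev. A {\bf 59}, 3295 (1999).
\bibitem{Calsamiglia} J. Calsamiglia and N. L\"utkenhaus, Appl. Phys. B {\bf 72}, 67 (2001).
\bibitem{KLM} E. Knill, R. Laflamme, and G. J. Milburn, Nature {\bf 409}, 46 (2001).
\bibitem{Grice} W. P. Grice, Phys. Rev. A {\bf 84}, 042331 (2011).
\bibitem{Ewert} F. Ewert and P. van Loock, Phys. Rev. Lett. {\bf 113}, 140403 (2014).
\bibitem{LPRJ} S.-W. Lee, K. Park, T. C. Ralph, and H. Jeong, Phys. Rev. Lett. {\bf 114}, 113603 (2015).
\bibitem{Lee} H.-W. Lee, ``Total Teleportation of an Entangled State,'' arXiv:quant-ph/0104097.
\bibitem{Reck} M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. {\bf 73}, 58 (1994).
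\bibitem{Carollo} A. Carollo and G. M. Palma, arXiv:quant-ph/0106041.
\bibitem{Kumar} S. Kumar, S. D. Rei{\ss}, P. van Loock, and S. Barz, arXiv:2609.10698.
\bibitem{LRJ} S.-W. Lee, T. C. Ralph, and H. Jeong, Phys. Rev. A {\bf 100}, 052303 (2019).
\bibitem{Reiss} S. D. Rei{\ss} and P. van Loock, arXiv:2601.08820.
\bibitem{Kwiat} P. G. Kwiat and H. Weinfurter, Phys. Rev. A {\bf 58}, R2623 (1998).
\bibitem{Laha} P. Laha and P. van Loock, arXiv:2606.24591.
\bibitem{Takeoka} M. Takeoka, M. Sasaki, and N. L\"utkenhaus, Phys. Rev. Lett. {\bf 97}, 040502 (2006).
\bibitem{Bartolucci} S. Bartolucci {\it et al.}, arXiv:2106.13825.
\bibitem{Popescu} S. Popescu, arXiv:quant-ph/9501020; D. Boschi, S. Branca, F. De Martini, L. Hardy, and S. Popescu, Phys. Rev. Lett. {\bf 80}, 1121 (1998).
\end{thebibliography}
\end{document}
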